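\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Bipartite Matching with\\ $O(n^{3/2}\sqrt{\log\log n})$ Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give quantum algorithms for three problems on an $n$-vertex graph
specified by its adjacency matrix. They find a maximum bipartite matching with
$O(n^{3/2}\sqrt{\log\log n})$ queries, a maximum flow in a network with unit
vertex capacities with the same number of queries, and a bipartite matching of
size $k\le n/\log\log n$ with $O(n\sqrt k)$ queries. The first two bounds are
within $\sqrt{\log\log n}$ of the lower bound, whereas earlier algorithms lose
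a power of $\log n$. The third bound is optimal.
\end{abstract}

\section{Introduction}

In the bipartite matching problem, we look for a largest set of pairwise
disjoint edges in a bipartite graph. By K\H{o}nig's theorem, its size equals
the size of a smallest vertex cover, that is, a set of vertices meeting every
edge. The problem is equivalent to finding a maximum flow in a network where
each inner vertex can carry one unit.

Let $n$ and $m$ be the numbers of vertices and edges. Classically, a maximum
bipartite matching can be found in time $O(n^{5/2})$ by augmenting paths
\cite{HK73}, and in time $m^{1+o(1)}$ by continuous optimization \cite{CKL22}.
If the graph is given by its adjacency matrix, a classical algorithm has to
read $\Omega(n^2)$ entries.

Ambainis and \v{S}palek \cite{AS06} gave a quantum algorithm that runs in time
$O(n^2\log n)$ in this model. Lin and Lin \cite{LL16} showed that $O(n^{7/4})$
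queries suffice, and Kimmel and Witter \cite{KW21} extended this to general
graphs. Blikstad et al.\ \cite{BBE22} obtained $O(n^{3/2}\log^2 n)$ queries
for bipartite graphs by running a cutting-plane method on fractional vertex
covers. Their method discovers $O(n\log n)$ edges, so combining it with the
simulation theorem of \cite{LL16} gives $O(n^{3/2}\sqrt{\log n})$. We regard
this as the bound to beat. Very recently, Lu, Ren, Liu, and Tang \cite{LRLT26}
reached $n^{3/2}$ times a larger power of $\log n$ for general graphs. For
matchings of a prescribed size $k$, Terao and Mori \cite{TM24} use
$O(n\sqrt k+k^2)$ queries in general graphs, which is optimal for
$k=O(n^{2/3})$.

We reduce the query complexity of bipartite matching to
$O(n^{3/2}\sqrt{\log\log n})$. From this we derive the same bound for networks
with unit vertex capacities, and the bound $O(n\sqrt k)$ for bipartite
matchings of any size $k\le n/\log\log n$.

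Our algorithm is also a cutting-plane method, and it discovers no fewer edges
than that of \cite{BBE22}. The gain is that most of these edges are cheap to
find. We choose the fractional covers so that, in hindsight, the vertices
split into polylogarithmically many small classes with only $O(n\log\log n)$
discovered edges between different classes. Few pairs lie inside the classes,
so searching among them costs little. We do not know the classes in advance,
but we can predict them well enough by weighted majority \cite{LW94}.

Several ingredients come from earlier work. Weighted decision trees are due to
\cite{BT20,CMP25}, and \cite{LRLT26} applies them to matching, using the slack
of a pair in a cover to decide when to query it. Guessing answers by a
majority of hypotheses was used for quantum algorithms by Kothari
\cite{Kot14}. Volume potentials at several scales appear in contextual search
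and in low-regret cutting-plane methods \cite{LPS21,GGK21}, and our tilted
distributions are those of the entropic barrier \cite{BE15}. What we add is a
center that serves two potentials at once, and a rule that limits the number
of discovered edges which ever become slack.

Bipartite matching requires $\Omega(n^{3/2})$ quantum queries
\cite{BDF04,Zha05}, and a matching of size $k$ requires $\Omega(n\sqrt k)$
\cite{TM24}. Our bound for small matchings is therefore tight. For maximum
matchings, a factor of $\sqrt{\log\log n}$ remains open. All our bounds count
queries only. We claim nothing about running time or about non-bipartite
graphs.

\section{Preliminaries}

Quantum computation enters this paper through one simulation theorem. A
\emph{probe} is a classical query that asks whether a pair of vertices is an
edge. It is \emph{positive} if the answer is yes. A \emph{weighted tree} is a
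deterministic decision tree that gives each probe a weight $w>0$ before seeing
the answer. The probe costs $w$ if it is negative and $w+1/w$ if it is
positive. The cost of the tree is the largest total cost of its probes on any
input.

\begin{lemma}[{\cite{BT20,CMP25}; see \cite[Lemma 2]{LRLT26} for this form}]
\label{lem:tree}
The output of a weighted tree of cost $T$ can be computed, with error
probability at most $1/10$, using $O(T)$ quantum queries.
\end{lemma}

Costs add up when weighted trees are run one after another. We apply
Lemma~\ref{lem:tree} only once, to the whole algorithm, so no logarithm is
lost to error reduction.

We also need two standard facts about log-concave distributions. The first is
Gr\"unbaum's inequality.

\begin{lemma}[{\cite[Section 5]{LV07}}]
\label{lem:lc}
Let $\xi$ be a non-constant linear function of a random vector with a
log-concave density, and let $\sigma$ be the standard deviation of $\xi$. Then
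$\Pr[\xi\le\E\xi]$ and $\Pr[\xi\ge\E\xi]$ are both at least $1/e$, and the
density of $\xi$ is at most $1/\sigma$.
\end{lemma}

The input is a bipartite graph $G$ on a known vertex set $V=L\cup R$ of size
$n$. A \emph{pair} $uv$ always has $u\in L$ and $v\in R$. We work in the
\emph{adjacency model}: a query returns the bit of one pair, queries may be
made in superposition, and all other computation is free. For a set $H$ of
pairs, $\nu(H)$ is the size of a largest matching in $H$. When $n$ is small,
$\log\log n$ is read as $1$.

We describe fractional covers by placing the vertices on a line. For
$y\in\R^V$, the \emph{slack} of a pair and the \emph{size} of $y$ are
\[
s_{uv}(y)=y_v-y_u,\qquad c(y)=\sum_{u\in L}(1-y_u)+\sum_{v\in R}y_v .
\]
A \emph{fractional cover} of $H$ is a point $y\in[0,1]^V$ with
$s_{uv}(y)\ge0$ for all $uv\in H$. Each threshold $\theta\in(0,1)$ turns it
into a vertex cover
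\[
C_\theta(y)=\{u\in L: y_u<\theta\}\cup\{v\in R: y_v\ge\theta\}
\]
of $H$. A pair $uv$ is uncovered by $C_\theta(y)$ exactly when
$y_u\ge\theta>y_v$, and $\int_0^1|C_\theta(y)|\,d\theta=c(y)$. By K\H{o}nig's
theorem, $H$ has a fractional cover $y^\circ\in\{0,1\}^V$ of size $\nu(H)$.

Section~\ref{sec:center} constructs the fractional covers that we use.
Section~\ref{sec:matching} contains the matching algorithm. Network flows are
treated in Section~\ref{sec:flows}, and small matchings in
Section~\ref{sec:small}.

\section{Finding a central cover}
\label{sec:center}

We are given some known edges and the size of a known vertex cover of $G$. We
want a smaller cover of the known edges, chosen so that discovering an edge it
misses makes progress. This section makes no queries. We assume that $n$ is
larger than a suitable constant, and put
\[
\ell=\lceil\ln n\rceil,\qquad \eta=\ell^{-3},\qquad \delta=\ell^{-9}.
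\]
A \emph{state} is a triple $(H,A,r)$. Here $H$ is a set of pairs, $A\subseteq
H$ is the set of \emph{active} pairs, and $r$ is an integer with
$\nu(H)<r\le n$. The \emph{gap} of the state is $d=r-\nu(H)\ge1$. Let
\[
g(t)=\begin{cases}
0 & \text{if } t\le-1,\\
1+t & \text{if } -1\le t\le0,\\
1+\min(t,1)/40 & \text{if } t\ge0,
\end{cases}
\qquad\quad \bar g(t)=\min(g(t),1).
\]
Both functions are non-decreasing. They are concave on their support, and
hence log-concave. The \emph{center} of a state is obtained as follows.

\begin{enumerate}
\item Let $K$ be the set of fractional covers of $H$ of size at most
$r-\eta d$.
\item Let $p$ vanish outside $[-1,2]^V$, and on this cube let
\[
p(z)=\prod_{uv\in A}g\big(s_{uv}(z)/\delta\big)
\prod_{uv\in H\setminus A}\bar g\big(s_{uv}(z)/\delta\big).
\]
\item Find the vector $h\in\R^V$ that minimizes
\[
F(h)=\ln\int p(z)\,e^{\ip hz}\,dz+\frac1\ell\ln\int_K e^{-\ell\ip hx}\,dx .
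\]
The minimum value $\Phi$ is the \emph{potential} of the state.
\item Let $Z$ have density proportional to $p(z)e^{\ip hz}$. Let $X$ have
density proportional to $e^{-\ell\ip hx}$ on $K$. The center is $y=\E X$.
\end{enumerate}

Both densities are log-concave. The body $K$ enforces the constraints exactly.
Its log-volume may fall by about $n\log n$, which is why we divide it by
$\ell$. The function $p$ enforces them only up to $\delta$, and it gives each
active pair a small bonus for having slack. The vector $h$ makes the two
distributions agree on their mean.

\begin{lemma}
\label{lem:center}
The center is well defined, and $y=\E X=\E Z\in K$. Moreover,
\[
\Phi\ge-11n\ln\ell-3n-|H|/\ell^2 .
\]
If $H=\emptyset$, then $\Phi\le2n$.
\end{lemma}

\begin{proof}
Let $y^1$ equal $1/3$ on $L$ and $2/3$ on $R$. Put $\tau=1/(4n)$ and
$y^*=(1-\tau)y^\circ+\tau y^1$. The coordinates of $y^*$ lie in
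$[\tau/3,1-\tau/3]$, every pair of $H$ has slack at least $\tau/3$, and
$c(y^*)\le\nu(H)+1/6$. Since $r-\eta d\ge\nu(H)+1/2$, the cube of side
$\tau/3=1/(12n)$ centered at $y^*$ lies in $K$.

On the cube of side $\delta/(2\ell^2)=1/(2\ell^{11})$ centered at $y^*$, each
factor of $p$ is at least $1-1/(2\ell^2)\ge e^{-1/\ell^2}$. Hence
$p\ge e^{-|H|/\ell^2}$ there.

Replacing $z$ by $z-y^*$ and $x$ by $x-y^*$ in the exponents does not change
$F$, because the two extra terms cancel. Now restrict each integral to its
cube. The average of $e^{\ip h{z-y^*}}$ over a cube centered at $y^*$ is at
least $1$ by Jensen's inequality, and it tends to infinity with $\|h\|$.
Therefore $F$ attains its minimum, and
\[
\Phi\ge-n\ln(2\ell^{11})-\frac{|H|}{\ell^2}-\frac n\ell\ln(12n)
\ge-11n\ln\ell-3n-\frac{|H|}{\ell^2}.
\]
The function $F$ is smooth and strictly convex, so its minimizer is unique.
Its gradient there is $\E Z-\E X=0$. The mean of $X$ lies in $K$ by convexity.
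Finally, if $H=\emptyset$, then $\Phi\le F(0)\le n\ln3$.
\end{proof}

The center can be rounded at a threshold that has few vertices near it.

\begin{lemma}
\label{lem:threshold}
There is a $\theta\in(0,1)$ such that $|C_\theta(y)|<r$ and at most $n/\ell^2$
vertices $v\in V$ satisfy $|y_v-\theta|\le5\ell^{-6}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the measure of the thresholds with $|C_\theta(y)|<r$. Every
$C_\theta(y)$ covers $H$, so it has at least $r-d$ vertices. Thus
$r-\mu d\le c(y)\le r-\eta d$, which gives $\mu\ge\eta$. The number of
vertices within $5\ell^{-6}$ of $\theta$ has integral at most $10n\ell^{-6}$.
For one of these thresholds it is therefore at most
$10n\ell^{-6}/\eta\le n/\ell^2$.
\end{proof}

The next lemma says that the bonus is small enough to be granted for free.

\begin{lemma}
\label{lem:bonus}
If $\xi$ is as in Lemma~\ref{lem:lc} and $\E\xi\le0$, then $\E g(\xi)\le1$.
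\end{lemma}

\begin{proof}
Since $g$ is non-decreasing, we may shift $\xi$ so that $\E\xi=0$. Let $\xi_+$
and $\xi_-$ be its positive and negative parts. Then
\[
g(\xi)-1=\tfrac1{40}\min(\xi_+,1)-\min(\xi_-,1),
\]
and $\E\min(\xi_+,1)\le\min(\sigma,1)$. By Lemma~\ref{lem:lc},
$\Pr[\xi\le-\sigma/10]\ge1/e-1/10>1/4$. Hence
$\E\min(\xi_-,1)\ge\frac14\min(\sigma/10,1)\ge\frac1{40}\min(\sigma,1)$.
\end{proof}

\begin{theorem}
\label{thm:potential}
Let $y$ be the center of a state $(H,A,r)$.
\begin{enumerate}
\item[(a)] Replacing $r$ by an integer $r'$ with $\nu(H)<r'<r$ does not
increase $\Phi$.
\item[(b)] If $uv\in A$ and $s_{uv}(y)\ge\delta$, then removing $uv$ from $A$
decreases $\Phi$ by at least $1/120$.
\item[(c)] Let $s_{uv}(y)<0$ and $H'=H\cup\{uv\}$, and suppose that
$d'=r-\nu(H')\ge1$. Then the potential of $(H',A\cup\{uv\},r)$ is at most
$\Phi-\gamma+\rho$, where
\[
\gamma=\begin{cases}\frac2{5\ell}+\frac25&\text{if }s_{uv}(y)\le-\delta,\\[2pt]
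\frac2{5\ell}&\text{otherwise,}\end{cases}
\qquad
\rho=\begin{cases}0&\text{if }d'=d,\\
2\eta(4n+|H'|)/d'&\text{if }d'=d-1.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h$ be the minimizer for the old state. The new potential is a minimum, so
its value at any one vector is an upper bound on it.

(a) The size bound $r-\eta d=(1-\eta)r+\eta\nu(H)$ decreases. Hence $K$
shrinks, and $F(h)$ does not increase.

(b) Put $\xi=s_{uv}(Z)/\delta$, so that $\E\xi\ge1$. The first integral in
$F(h)$ is multiplied by $\E[\bar g(\xi)/g(\xi)]$. The ratio is at most $1$,
and it equals $40/41$ when $\xi\ge1$. By Lemma~\ref{lem:lc}, this happens with
probability at least $1/e$. The integral is thus multiplied by at most
$1-1/(41e)<e^{-1/120}$.

(c) Let $p'$, $K'$, and $F'$ belong to the new state. We first add the pair
but keep the old size bound. That is, let $\tilde K=\{x\in K:s_{uv}(x)\ge0\}$,
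and let $\tilde F$ be defined from $p'$ and $\tilde K$.

In passing from $F(h)$ to $\tilde F(h)$, the second integral is multiplied by
$\Pr[s_{uv}(X)\ge0]\le1-1/e<e^{-2/5}$. The first integral is multiplied by
$\E g(\xi)$, where $\xi=s_{uv}(Z)/\delta$ has negative mean. This factor is at
most $1$ by Lemma~\ref{lem:bonus}. If $s_{uv}(y)\le-\delta$, then $g(\xi)=0$
with probability at least $1/e$, and the factor is at most
$\frac{41}{40}(1-1/e)<e^{-2/5}$. So $\tilde F(h)\le\Phi-\gamma$. If $d'=d$,
then $F'=\tilde F$ and we are done.

Now let $d'=d-1$, so that the size bound grows by $\eta$. Put $\eps=2\eta/d'$,
let $y^\circ$ be a fractional cover of $H'$ of size $\nu(H')=r-d'$, and
consider the contraction $\phi(x)=(1-\eps)x+\eps y^\circ$. For $x\in K'$,
\[
c(\phi(x))\le r-\eta d'-\eps(1-\eta)d'\le r-\eta d'-\eta=r-\eta d .
\]
Hence $\phi(K')\subseteq\tilde K$. The function $p'$ is log-concave, with
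$p'(y^\circ)\ge1$ and $p'\le e^{|H'|}$, so
\[
p'(\phi(z))\ge p'(z)^{1-\eps}\ge e^{-\eps|H'|}\,p'(z).
\]
Substituting $\phi$ in both integrals gives
\begin{align*}
\int p'(z)e^{\ip hz}\,dz&\ge(1-\eps)^n\,e^{-\eps|H'|}\,e^{\eps\ip h{y^\circ}}
 \int p'(z)e^{(1-\eps)\ip hz}\,dz,\\
\int_{\tilde K}e^{-\ell\ip hx}\,dx&\ge(1-\eps)^n\,e^{-\ell\eps\ip h{y^\circ}}
 \int_{K'}e^{-\ell(1-\eps)\ip hx}\,dx .
\end{align*}
Take logarithms, divide the second line by $\ell$, and add. The terms with
$y^\circ$ cancel. Since $\ln(1-\eps)\ge-2\eps$, we obtain
\[
F'\big((1-\eps)h\big)\le\tilde F(h)+4\eps n+\eps|H'|\le\Phi-\gamma+\rho .
\qedhere
\]
\end{proof}

\section{Bipartite matching}
\label{sec:matching}

We want a maximum matching of $G$, together with a vertex cover of the same
size. We first describe the probes and choose their weights afterwards. All
ties are broken by a fixed rule.

\begin{enumerate}
\item Set $H=A=\emptyset$, $C=L$, and $r=|C|$.
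\item\label{step:loop} If $\nu(H)=r$, output $C$ and a maximum matching of
$H$, and stop. Otherwise compute the center $y$ of $(H,A,r)$.
\item\label{step:retire} If some $uv\in A$ has $s_{uv}(y)\ge\delta$, then
\emph{retire} one such edge by removing it from $A$, and return to
step~\ref{step:loop}.
\item\label{step:probe} Choose $\theta$ by Lemma~\ref{lem:threshold}. Go
through the unprobed pairs that $C_\theta(y)$ leaves uncovered, and probe them
until one is positive or none is left.
\item If an edge was found, add it to $H$ and to $A$. Otherwise set
$C=C_\theta(y)$ and $r=|C|$. Return to step~\ref{step:loop}.
\end{enumerate}

The set $C_\theta(y)$ covers $H$. So if step~\ref{step:probe} finds no edge,
then every uncovered pair is known to be a non-edge. Thus $C$ is always a
vertex cover of $G$, while $H\subseteq G$, and the output is correct. Each
iteration retires an edge, discovers an edge, or decreases $r$, so the
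algorithm stops. No pair is probed twice.

Call a discovered edge \emph{deep} if its slack was at most $-\delta$ at the
center at which it was found. Call it \emph{long} if it is deep or is retired
at some time, and \emph{short} otherwise.

\begin{lemma}
\label{lem:count}
The algorithm discovers $O(n\ell\ln\ell)$ edges, and $O(n\ln\ell)$ of them are
long.
\end{lemma}

\begin{proof}
Consider a state reached by the algorithm with $|H|\le\ell^2n$. The gap never
increases, so the non-zero terms $\rho$ from Theorem~\ref{thm:potential}(c)
that have occurred so far have distinct values of $d'$. Their sum is at most
\[
2\eta\,(4n+\ell^2n)(1+\ln n)\le8n .
\]
By Lemma~\ref{lem:center}, the potential started at no more than $2n$, and it
is now at least $-11n\ln\ell-4n$. If $a$ edges have been retired and $b$ deep
edges have been found, then Theorem~\ref{thm:potential} gives
\begin{equation}
\label{eq:budget}
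\frac a{120}+\frac{2b}5+\frac{2|H|}{5\ell}\le11n\ln\ell+14n\le20n\ln\ell .
\end{equation}
In particular, $|H|\le50n\ell\ln\ell\le\ell^2n-1$. An iteration adds at most
one edge, so the assumption $|H|\le\ell^2n$ also holds in the next state. By
induction, \eqref{eq:budget} holds in every state. At most one more edge is
found after the last state.
\end{proof}

The endpoints of a short edge stay close together from the moment it is found.
We use this to cut the discovered graph into small pieces. A \emph{coloring}
is any map $V\to\{1,\dots,\ell^2\}$.

\begin{lemma}
\label{lem:coloring}
For every input there is a coloring such that each color is used at most
$2n/\ell^2$ times and only $O(n\ln\ell)$ discovered edges join vertices of
different colors.
\end{lemma}

\begin{proof}
We apply ball growing \cite{Awe85} to the short edges, in reverse order of
discovery. Let $J$ be the set of short edges, and repeat the following while
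$J\ne\emptyset$.
\begin{itemize}
\item Let $uv$ be the edge of $J$ that was discovered last. Let $B_i$ be the
set of vertices at distance at most $i$ from $\{u,v\}$ in $J$, and let $m_i$
be the number of edges of $J$ inside $B_i$.
\item Take the least $i$ with $m_{i+1}\le(1+\ell^{-2})m_i$. Declare $B_i$ a
\emph{cluster}, and delete from $J$ all edges that touch it.
\end{itemize}
The clusters are disjoint. The edges of $J$ that leave $B_i$ lie inside
$B_{i+1}$, so there are at most $m_i/\ell^2$ of them. In total, at most
$|H|/\ell^2\le n$ short edges fail to lie inside a cluster.

We now bound the size of a cluster. Since $m_0=1$, we have
$(1+\ell^{-2})^i\le m_i\le n^2$, and therefore $i\le4\ell^3$. Let $y$ and
$\theta$ be the center and the threshold at which $uv$ was found. The edge
$uv$ was uncovered and is not deep, so $y_u$ and $y_v$ are within $\delta$ of
$\theta$.

Every other edge of $J$ was found earlier and is never retired, so it was
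active at that moment. Its slack at $y$ was non-negative because $y\in K$. It
was less than $\delta$ because step~\ref{step:retire} did not apply. Hence
every vertex of $B_i$ lies within $(i+1)\delta\le5\ell^{-6}$ of $\theta$. By
the choice of $\theta$, we get $|B_i|\le n/\ell^2$.

Make each remaining vertex a cluster of its own. Fill the color classes with
whole clusters, and open a new class whenever the current one has at least
$n/\ell^2$ vertices. This uses at most $\ell^2$ classes, each of size at most
$2n/\ell^2$. An edge between two classes is either long or one of the at most
$n$ short edges counted above. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\begin{theorem}
\label{thm:main}
A maximum matching and a minimum vertex cover of a bipartite graph can be
found by a weighted tree of cost $O(n^{3/2}\sqrt{\log\log n})$. Hence they can
be found with $O(n^{3/2}\sqrt{\log\log n})$ quantum queries.
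\end{theorem}

\begin{proof}
For bounded $n$ we probe all pairs. Otherwise we run the algorithm above. The
coloring of Lemma~\ref{lem:coloring} depends on the whole run, while a weight
may depend only on earlier answers. We therefore keep a \emph{score} for each
of the $\ell^{2n}$ colorings, initially $1$. Put $\beta=\ell^2/n\le1$. A probe
of a pair $uv$ is handled as follows.
\begin{itemize}
\item Before the probe, call it \emph{heavy} if the colorings that give $u$
and $v$ the same color hold at least half of the total score. Otherwise call
it \emph{light}.
\item After the probe, multiply the scores of those colorings by $e^{-\beta}$.
If the probe was positive, multiply the scores of all other colorings by
$e^{-1}$.
\end{itemize}
The total score never increases. A heavy probe multiplies it by at most
$1-\frac12(1-e^{-\beta})\le e^{-\beta/4}$. A positive light probe multiplies
it by at most $1-\frac12(1-e^{-1})\le e^{-1/4}$. Suppose that there are $N$
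heavy probes and $P$ positive light probes. Then the final total is at most
\[
\exp\big(2n\ln\ell-(\beta N+P)/4\big).
\]
Under the coloring of Lemma~\ref{lem:coloring}, at most $2n^2/\ell^2$ pairs
have equal colors, and each is probed at most once. Only $O(n\ln\ell)$
positive probes have different colors. The final score of this coloring is
thus at least $\exp(-2n-O(n\ln\ell))$. Comparing the two bounds gives
\[
P=O(n\ln\ell),\qquad N=O(n^2\ell^{-2}\ln\ell).
\]

Give light probes the weight $w=\sqrt{(\ln\ell)/n}$ and heavy probes the
weight $\ell w$. There are at most $n^2$ light probes. By
Lemma~\ref{lem:count}, there are at most $|H|=O(n\ell\ln\ell)$ positive heavy
probes. The total cost is at most
\[
w\,(n^2+\ell N)+\frac1w\Big(P+\frac{|H|}\ell\Big)
=O\Big(wn^2+\frac{n\ln\ell}w\Big)=O\big(n^{3/2}\sqrt{\ln\ell}\big).
\]
The quantum bound follows from Lemma~\ref{lem:tree}.
\end{proof}

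The factor $\log\log n$ in the number of long edges comes from
$\ln(1/\delta)$. Our analysis needs $\delta$ to be smaller than $\eta$, and it
needs $\eta=O(1/\log n)$ to pay for the terms $\rho$. We do not know whether
$O(n^{3/2})$ queries suffice.

\section{Flows with unit vertex capacities}
\label{sec:flows}

The input is now the adjacency matrix of a directed graph on $n$ vertices with
a source $a$ and a sink $b$. Every other vertex can carry one unit of flow. An
integer maximum flow is then a largest family of paths from $a$ to $b$ with no
inner vertex in common. An arc from $a$ to $b$ can be counted separately, so
we assume that there is none.

\begin{theorem}
A maximum flow in a network with unit vertex capacities can be found with
$O(n^{3/2}\sqrt{\log\log n})$ quantum queries.
\end{theorem}

\begin{proof}
We use the standard reduction to matching. The left side consists of $n$
copies of $a$ and one copy of each inner vertex. The right side consists of
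$n$ copies of $b$ and a second copy of each inner vertex. Let $M_0$ be the
matching that joins the two copies of each inner vertex. In addition, join
every left copy of $u$ to every right copy of $v$ whenever $(u,v)$ is an arc.
This graph has at most $4n$ vertices, and each of its bits is a constant or a
single bit of the input.

A family of $j$ internally disjoint paths gives $j$ disjoint augmenting paths
for $M_0$, and hence a matching of size $|M_0|+j$. Conversely, let $M$ be the
maximum matching found by Theorem~\ref{thm:main}. The symmetric difference of
$M$ and $M_0$ contains $|M|-|M_0|$ disjoint augmenting paths for $M_0$. Each
runs from a copy of $a$ to a copy of $b$, and together they form a maximum
flow.
\end{proof}

\section{Small matchings}
\label{sec:small}

Here we are also given an integer $1\le k\le n/2$, and we want a matching of
size $\min(k,\nu(G))$. We reduce this to instances of Theorem~\ref{thm:main}
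with $O(k)$ vertices, using random sampling as in \cite{Cla95,Kar98}.

Fix a set $S$ of vertices on one side and a set $I$ on the other. The subsets
of $I$ that can be matched into $S$ are the independent sets of a matroid of
rank at most $|S|$. By the Mendelsohn--Dulmage theorem, if a subset of $S$ can
be matched into $I$ and a subset of $I$ can be matched into $S$, then a single
matching between $S$ and $I$ covers both subsets. See \cite{Sch03} for these
two facts. It follows that
\begin{equation}
\label{eq:basis}
\text{a subset of $S$ that can be matched into $I$ can be matched into any
basis.}
\end{equation}
Indeed, a matching that covers a basis cannot cover any further vertex of $I$.

\begin{lemma}
\label{lem:basis}
If $|S|\le k$, then a basis can be found by a random weighted tree whose
expected cost on every input is
\[
O\big(n\sqrt k+k^{3/2}\sqrt{\log\log k}\,\log(n/k)\big).
\]
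\end{lemma}

\begin{proof}
Order $I$ at random and split it into blocks of sizes $k,k,2k,4k,\dots$, the
last of which may be shorter. There are $O(\log(n/k))$ blocks. We maintain a
basis $B$ of the processed blocks and a matching $M$ of $B$ into $S$. Both are
empty at first. A block is processed in three steps.
\begin{enumerate}
\item Search the graph between $S$ and $B$ for the set $D\subseteq S$ of
vertices that can be reached by an alternating path from a vertex of $S$
unmatched by $M$. Probe only pairs that lead to an unreached vertex. This
takes at most $k^2$ probes, of which at most $k$ are positive.
\item For each vertex $v$ of the block, probe its pairs with $D$ until an edge
is found. If one is found, call $v$ \emph{new}.
\item Split the new vertices into groups of size $k$, and possibly one smaller
group. For each group $U$ in turn, apply Theorem~\ref{thm:main} to the graph
between $S$ and $B\cup U$. Let $M$ be the resulting matching, and let $B$ be
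the set of its endpoints in $I$.
\end{enumerate}
In step 2, the set $B\cup\{v\}$ is independent exactly when an augmenting path
ends at $v$, that is, when $v$ has a neighbor in $D$. So the vertices that are
not new are already spanned by $B$, and step 3 restores the invariant.

The expected number of new vertices in a block is at most $k$. This is clear
for the first block. For a later block, let $Q$ be the union of the earlier
blocks, and let $v$ be the vertex at a fixed position. Given the set
$Q\cup\{v\}$, the vertex $v$ is uniformly distributed in it. It is new only if
it belongs to every basis of this set, which is true of at most $k$ vertices.
So $v$ is new with probability at most $k/(|Q|+1)$, and the block has at most
$|Q|$ vertices.

Give the probes in steps 1 and 2 the weight $1/\sqrt k$. Step 1 then costs
$O(k^{3/2})$ per block. Step 2 makes at most $kn$ probes over all blocks,
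which contribute $n\sqrt k$. Its positive probes add at most $k^{3/2}$ per
block in expectation. Step 3 makes at most two calls per block in expectation,
each on at most $3k$ vertices. Adding up these costs proves the lemma.
\end{proof}

\begin{theorem}
\label{thm:small}
A bipartite matching of size $\min(k,\nu(G))$ can be found with
\[
O\big(n\sqrt k+k^{3/2}\sqrt{\log\log k}\,\log(n/k)\big)
\]
quantum queries. For $k\le n/\log\log n$, this is $O(n\sqrt k)$.
\end{theorem}

\begin{proof}
First build a matching greedily, probing only pairs of unmatched vertices, and
stop if it reaches size $k$. With weight $\sqrt k/n$, this costs at most
$2n\sqrt k$. If the size $k$ is not reached, let $S_L\subseteq L$ and
$S_R\subseteq R$ be the matched vertices. They form a vertex cover, and each
set has fewer than $k$ elements.

By Lemma~\ref{lem:basis}, find a basis $B_R$ of $R\setminus S_R$ with respect
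to $S_L$, and a basis $B_L$ of $L\setminus S_L$ with respect to $S_R$. Take a
maximum matching of $G$. By \eqref{eq:basis}, its edges between $S_L$ and
$R\setminus S_R$ can be replaced by edges from the same vertices of $S_L$ to
$B_R$, and likewise on the other side. So the graph induced by
$S_L\cup S_R\cup B_L\cup B_R$ contains a maximum matching of $G$. It has at
most $4k$ vertices. We apply Theorem~\ref{thm:main} to it and keep up to $k$
edges of the result.

Let $T$ be the resulting bound on the expected total cost. No single probe
costs more than $O(T)$. Draw the random orders classically, and cut the tree
off once its cost exceeds $10T$. This gives a weighted tree of cost $O(T)$
that fails with probability at most $1/10$. By Lemma~\ref{lem:tree}, we obtain
a quantum algorithm with $O(T)$ queries and error at most $1/5$.

Finally, let $x=n/k\ge\log\log n$. Then
$\sqrt{\log\log k}\,\log x\le\sqrt x\log x=O(x)$, so the second term of the
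bound is $O(n\sqrt k)$.
\end{proof}

The lower bound of Terao and Mori \cite{TM24} also holds for bipartite graphs.
We include their argument to show that Theorem~\ref{thm:small} is tight for
$k\le n/\log\log n$.

\begin{theorem}
Let $|L|=|R|=n/2$ and $k\le n/4$. Deciding with bounded error whether
$\nu(G)\ge k$ requires $\Omega(n\sqrt k)$ quantum queries.
\end{theorem}

\begin{proof}
Relate each graph consisting of $k-1$ disjoint edges to all graphs of $k$
disjoint edges that contain it. A graph of the first kind is related to
$(n/2-k+1)^2\ge n^2/16$ graphs, and a graph of the second kind to $k$ graphs.
For a given graph and a given pair, at most one related graph differs from it
on that pair. The adversary method \cite{Amb02} bounds the number of queries
from below by a constant times the square root of the product of the two
degrees, which is $\Omega(n\sqrt k)$.
\end{proof}

\end{document}
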